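\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypothesis}{Hypothesis PC}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\title{Algebraic numbers as primitive roots in finite fields of higher degree}
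\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study, under the generalized Riemann hypothesis, the orders of the degree $k$ reductions of an algebraic number $\alpha$. We prove Artin's conjecture, with positive lower density, in every residue degree $k$: if $\alpha$ has degree $n \ge \max(8,4k^3)$ and Galois group $S_n$ or $A_n$, and is not a rational multiple of a perfect power in $\Q(\alpha)$, then a reduction of $\alpha$ generates $\F_{p^k}^*$ for a positive proportion of the primes $p$. Behind this is a general theorem: for a generic $\alpha$ and most $p$, all but $O(k^2)$ of the primes of degree $k$ above $p$ give an almost maximal order. For $k=2$ there are no exceptions, which raises a lower density $0.1041$ of J\"arviniemi to $1$. For $k=3,4,6$ we remove the exceptions under a further hypothesis on the pair correlation of zeros.
\end{abstract}

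\maketitle

\section{Introduction}

According to a conjecture of Artin, every integer other than $-1$ or a square generates $\F_p^*$ for a positive proportion of the primes $p$. Hooley \cite{hooley} deduced this from the generalized Riemann hypothesis for Dedekind zeta functions (GRH). His method also shows that the order of an integer $a$ with $|a|>1$ is at least $(p-1)/h$ outside a set of primes whose density tends to $0$ as $h \to \infty$; see \cite{erdos-murty}. We describe this behavior by saying that the order is almost always almost maximal. Recent preprints announce an unconditional proof that there are infinitely many primes in Artin's problem \cite{openai}, and proofs of GRH itself (see \cite{liu} and its references). We do not use these, and keep GRH as a hypothesis.

For an algebraic number $\alpha$ the problem does not end with GRH. A reduction of $\alpha$ in characteristic $p$ generates some field $\F_{p^k}$, and for each $k$ one would like to know whether its order is usually close to $p^k-1$, and often equal to it. Hooley's method covers $k=1$; see Lenstra \cite{lenstra}. Roskam \cite{roskam1,roskam2} treated $k=\deg(\alpha)=2$.

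J\"arviniemi \cite{jarviniemi} made a systematic study of the remaining cases under GRH. For $\deg(\alpha)=3$ and $k=2$ he obtained an almost maximal order for a proportion $0.1041$ of the relevant primes, and conjectured that the proportion is $1$. For $k=2$ and larger $\deg(\alpha)$ he showed that one of several independent numbers has almost maximal order. For $k=3,4,6$ he showed that one of many independent numbers has order slightly larger than $p^2,p^3,p^4$, respectively. Kimmel \cite{kimmel} subsequently extended Roskam's results to some fields of higher degree, under restrictions on the Galois group and for primes all of whose factors have degree at most two. Heuristics for general $k$ are discussed by Gras \cite{gras}. For $k \ge 3$ we have found no result in the literature which derives an almost maximal order from GRH, even for infinitely many $p$ and a single $\alpha$.

The difficulty is that $p^k-1$ has prime factors $q$ much larger than $p$, and one has to show that the reduction is not a $q$th power. The Chebotarev density theorem can at best reach $q \approx \sqrt p$. Larger $q$ are traditionally handled by the ``global argument'': if a group of rank $r$ is small modulo $p$, then $p$ divides one of a short list of non-zero numbers. This shows that the group usually has at least about $p^{r/(r+1)}$ elements modulo $p$ (Matthews \cite{matthews}). However large $r$ is, the bound stays below $p$, and so it says little about subgroups of a group of order $p^2+p+1$.

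We replace the global argument by a determinant in several variables, which does not have this limitation. We then apply it to the conjugates of one number, rather than to several unrelated numbers. The conclusions therefore concern a specified $\alpha$ and lower densities; compare \cite[Remark 11.1]{jarviniemi}. For example, we find that under GRH the polynomial $X^n-X-1$ has a primitive cubic factor modulo a positive proportion of the primes, for every $n \ge 23$.

The statement one would most like is that \emph{every} reduction almost always has almost maximal order. We prove this under GRH for $k \le 2$, and under an additional hypothesis for $k=3,4,6$. We do not prove it in general. In particular, for inert primes in degree at least three, GRH alone gives us only the lower bound of Theorem \ref{thm:every}.

\section{Notation and conventions}
\label{sec:notation}

The letters $p,q,\ell$ stand for primes, $\phi$ is Euler's function, $\Phi_e$ is the $e$th cyclotomic polynomial, and $\mu_m=\langle\zeta_m\rangle$ is the group of $m$th roots of unity. The group of the maps $z \mapsto az+b$ of $\F_q$, with $a \neq 0$, is written $\Aff(\F_q)$.

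We fix an integer $k \ge 1$ and a monic squarefree $f \in \Q[X]$ with $f(0)\neq 0$. Its roots are $\alpha_1,\dots,\alpha_n$, its splitting field is $K$, and $G=\Gal(K/\Q) \subset S_n$. In a statement about a number $\alpha$, the polynomial $f$ is the minimal polynomial of $\alpha=\alpha_1$. Implied constants may depend on $f$ and $k$.

We discard finitely many $p$, so that $p$ is unramified in $K$ and the $\alpha_i$ are distinct units modulo each prime $\fP \mid p$ of $K$. A \emph{$k$-factor} modulo $p$ is a monic irreducible factor $g$ of $f$ in $\F_p[X]$ of degree $k$. The reductions of $\alpha$ of degree $k$ are the roots of the $k$-factors. The roots of $g$ have a common order $\ord(g)$ in $\F_{p^k}^*$, and the \emph{index} of $g$ is
$$\ind(g)=(p^k-1)/\ord(g).$$
If $\fP$ has Frobenius element $\sigma \in G$, the $k$-factors correspond to the $k$-cycles of $\sigma$. The number of these cycles is $c_k(\sigma)$.

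We call $f$ (or $\alpha$) \emph{$k$-generic} if the following hold.
\begin{itemize}
\item[(G1)] In any relation $\prod \alpha_i^{u_i}=1$ with $u_i \in \Z$, conjugate roots have equal exponents.
\item[(G2)] No monic irreducible factor of $f$ in $\Q[X]$ of degree $k$ has constant term $\pm 1$.
\end{itemize}
This is weaker than multiplicative independence of the roots.

If $G$ is doubly transitive, then (G1) holds unless a power of $\alpha$ is rational. Indeed, the relations span a $G$-stable subspace of $\Q^n$. If it has a non-constant vector, it contains the hyperplane $\sum u_i=0$, which is an irreducible $G$-module. Then all $\alpha_i/\alpha_j$ are roots of unity. It follows that (G1) always holds when $G \supset A_n$ and $n \ge 5$, as such a $G$ is not solvable. It also holds when $G=S_3$ and $\alpha^3\notin\Q$, because a cubic field contains no roots of unity except $\pm1$, and $\alpha^3/(\alpha_1\alpha_2\alpha_3)$ would be one.

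Finally, we put
$$R(k)=\sum_{e \mid k}(2\phi(e)-1)(2\phi(e)-2), \qquad n_0(k)=k(R(k)+1)+2.$$
Thus $R(1)=R(2)=0$, $R(3)=R(4)=6$ and $R(6)=12$. In general $R(k) \le 4k(k-1)$ and $n_0(k) \le 4k^3$.

\section{Results}

We begin with the general theorem. Its point is that $R(k)$ does not depend on $f$.

\begin{theorem}[The general case]
\label{thm:main}
Assume GRH, and let $f$ be $k$-generic. Let $\delta(h)$ be the lower density of the primes $p$ modulo which all but at most $R(k)$ of the $k$-factors $g$ satisfy $\ord(g)\ge (p^k-1)/h$. Then $\delta(h)\to 1$ as $h \to\infty$.
\end{theorem}

As $R(2)=0$, we obtain the following at once.

\begin{corollary}[The case $k=2$]
\label{cor:two}
Assume GRH. Let $\alpha$ be $2$-generic, of any degree; for instance, let $\alpha$ be cubic with $G=S_3$ and $\alpha^3 \notin \Q$. The primes $p$ for which every reduction of $\alpha$ of degree $2$ has order at least $(p^2-1)/h$ have lower density tending to $1$ as $h\to\infty$.
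\end{corollary}

So the limit in \cite[Theorem 3.3]{jarviniemi} is $1$, as conjectured there, and a single number suffices in \cite[Theorems 3.4 and 3.5]{jarviniemi}. (The case $\alpha^3\in\Q$ has to be excluded from \cite[Theorem 3.3]{jarviniemi} too, since the order then divides $3(p-1)$.) Taking for $f$ a product of $R(k)+1$ minimal polynomials, we also see that the bounds $p^{2+\epsilon},p^{3+\epsilon},p^{4+\epsilon}$ of \cite[Theorem 3.6]{jarviniemi} can be replaced by $(p^k-1)/h$.

Our main interest is in a single number and $k \ge 3$. The next result is the analogue of \cite[Theorem 3.3]{jarviniemi} in an arbitrary residue degree.

\begin{theorem}[The case of large $\deg(\alpha)$]
\label{thm:single}
Assume GRH. Let $\alpha$ be $k$-generic of degree $n$, and suppose that the set $S$ of primes at which $\alpha$ has a reduction of degree $k$ is infinite. Let $\delta(h)$ be the lower density, relative to $S$, of the primes at which some reduction of degree $k$ has order at least $(p^k-1)/h$. Then
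$$\lim_{h\to\infty}\delta(h)\ \ge\ \frac{|\{\sigma\in G: c_k(\sigma)>R(k)\}|}{|\{\sigma\in G: c_k(\sigma)>0\}|}.$$
The right-hand side is
\begin{itemize}
\item[(a)] positive if $G \supset A_n$ and $n \ge n_0(k)$;
\item[(b)] positive, whatever $G$ is, if $k$ is prime and $n>k^2R(k)^2$;
\item[(c)] equal to $1$ if $\Q(\alpha)/\Q$ is normal and $n>kR(k)$.
\end{itemize}
\end{theorem}

In case (a) we can take $h=1$.

\begin{theorem}[Artin's conjecture in residue degree $k$]
\label{thm:primitive}
Assume GRH. Let $\alpha$ have degree $n\ge\max(8,n_0(k))$ and Galois group $S_n$ or $A_n$. Suppose that $\alpha$ is not of the form $c\beta^\ell$ with $c\in\Q$, $\beta\in\Q(\alpha)$ and $\ell$ prime. Then the primes $p$ for which some reduction of $\alpha$ generates $\F_{p^k}^*$ have positive lower density.
\end{theorem}

If one asks for the order modulo $p$ itself, as in \cite{kimmel}, a smaller degree is enough in normal fields.

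\begin{theorem}[The case of normal fields]
\label{thm:normal}
Assume GRH. Let $\alpha$ be $k$-generic, with $K=\Q(\alpha)$ normal of degree $n\ge k(2\phi(k)-1)$. The primes $p$ of residue degree $k$ in $K$ for which $\alpha$ has order less than $(p^k-1)/h$ in $(O_K/pO_K)^*$ have upper density tending to $0$ as $h\to\infty$.
\end{theorem}

When $G$ is $A_4$, $S_4$, $A_5$ or $S_5$, for example, the inequality holds for every residue degree that occurs.

The factors left out by Theorem \ref{thm:main} still have fairly large order.

\begin{theorem}[A bound for every reduction]
\label{thm:every}
Assume GRH. Let $f$ be $k$-generic and $\epsilon>0$. For a set of primes $p$ of density $1$, every $k$-factor $g$ satisfies $\ord(g)\ge p^{\lfloor k/2\rfloor+1-\epsilon}$.
\end{theorem}

Our last result needs a further hypothesis. Let $E/F$ be a Galois extension of number fields with group $\Aff(\F_q)$, $q$ odd, and let $\chi$ be the irreducible character of degree $q-1$. It is induced from the translations, so $L(s,\chi)$ is an entire Hecke $L$-function. Under GRH we write its non-trivial zeros, with multiplicity, as $\frac12+i\gamma$. Put $\mathcal L=q+\log \Nm\mathfrak f(\chi)$, where $\mathfrak f(\chi)$ is the conductor, and
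$$\mathcal F_\chi(x,T)=\sum_{|\gamma|,|\gamma'|\le T}x^{i(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2}.$$

\begin{hypothesis}
For $x \ge \mathcal L$, $2\le T\le x$ and $\epsilon>0$ one has $\mathcal F_\chi(x,T)\ll_{F,\epsilon} x^\epsilon\, T\mathcal L$.
\end{hypothesis}

This says that the sum is not much larger than the number of zeros. It is an upper bound form of Montgomery's pair correlation conjecture, of the kind proposed for Artin $L$-functions by Murty, Murty and Wong \cite{mmw}. It is unproved, and is used only in the following theorem.

\begin{theorem}[The case $k\in\{3,4,6\}$]
\label{thm:pc}
Assume GRH and Hypothesis PC. For $k\in\{3,4,6\}$, Theorem \ref{thm:main} holds with $0$ in place of $R(k)$.
\end{theorem}

Under these hypotheses, all reductions of a cubic or quartic number which satisfies (G1) and has norm different from $\pm1$ almost always have almost maximal order.

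\section{Overview of the method}

We have to decide which primes $q$ can divide the index of a $k$-factor modulo $p \le x$. Following Hooley, we distinguish four ranges. Here $H$ is a large constant.
\begin{itemize}
\item[(i)] $q\le H$. High powers of such $q$ seldom divide $p^k-1$.
\item[(ii)] $H<q\le\sqrt x/(\log x)^3$. We use the Chebotarev density theorem.
\item[(iii)] $\sqrt x/(\log x)^3<q\le \sqrt x(\log x)^{2k}$. We use the Brun--Titchmarsh inequality.
\item[(iv)] $q>\sqrt x(\log x)^{2k}$. We use a determinant.
\end{itemize}

\subsection{The range (ii)}
In \cite{jarviniemi} this step stops well before $\sqrt x$, because the relevant conjugacy classes over $\Q$ are large. We work instead over the fixed field of the Frobenius element $\sigma$, and adjoin the $q$th root of only one number, which is an eigenvector of $\sigma$ modulo $q$th powers. The Frobenius element then becomes central, and we get a splitting condition. This extends Roskam's device \cite{roskam2} for quadratic fields. It is also parallel to the use of division fields of prime ideals for elliptic curves with complex multiplication \cite{gm-points}.

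\subsection{The range (iv)}
Let $q\mid\Phi_e(p)$ and $d=\phi(e)$. From $s$ different $k$-cycles of $\sigma$ we build a group of rank $ds$, and embed it in $(K^*)^d$ by $y\mapsto(y,\sigma y,\dots,\sigma^{d-1}y)$. Modulo $\fP$ the additional coordinates are powers of the first, so they do not increase the number of residue classes. In characteristic zero they supply many more monomials of a given degree. As a result the group usually has at least about $p^{ds/(s+1)}$ elements modulo $\fP$. For $s=2d-1$ this is $p^{d-1/2}$, which is exactly what range (iv) requires.

Thus each large $q$ divides at most $2d-2$ indices. There are at most $2d-1$ large $q$ dividing $\Phi_e(p)$, and this explains $R(k)$. Counting arguments of this last kind go back to \cite{gm-artin,hb-artin}, and one is used for \cite[Theorem 3.4]{jarviniemi}.

\section{Preliminaries}

Let $E/F$ be a Galois extension of number fields, and let $n_E$ and $d_E$ be the degree and the absolute value of the discriminant of $E$ over $\Q$. Under GRH, the number of primes of $F$ of norm at most $x$ which split completely in $E$ is
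\begin{equation}
\label{eq:cheb}
\frac{\Li(x)}{[E:F]}+O\left(\frac{\sqrt x\,(\log d_E+n_E\log x)}{[E:F]}\right),
\end{equation}
with an absolute constant \cite{lo}, \cite[Th\'eor\`eme 4]{serre}. If $E/\Q$ is unramified outside a finite set $\mathcal P$ of primes, then Hensel's bound for the different gives \cite[\S1]{serre}
\begin{equation}
\label{eq:disc}
\log d_E\le n_E\sum_{\ell\in\mathcal P}\log (\ell n_E).
\end{equation}

We shall use the following consequence of genericity.

\begin{lemma}
\label{lem:indep}
Let $f$ be $k$-generic, and let the root $\alpha$ lie in a $k$-cycle of $\sigma\in G$. Then $\alpha,\sigma\alpha,\dots,\sigma^{k-1}\alpha$ are multiplicatively independent. For all large $q$, a product $\prod_{j<k}(\sigma^j\alpha)^{u_j}$ is a $q$th power in $K$ only if $q$ divides every $u_j$.
\end{lemma}

\begin{proof}
By (G1), a non-trivial relation is possible only if the cycle contains all conjugates of $\alpha$, and then it says that the norm of $\alpha$ is $\pm1$. This is excluded by (G2).

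Let $A$ be the group generated by the $k$ numbers. The elements of $K^*$ with a positive power in $A$ are units outside a finite set of places. They form a finitely generated group, in which $A$ therefore has finite index. If $q$ does not divide this index, then $y \in K^*$ and $y^q\in A$ imply $y\in A$.
\end{proof}

Range (i) is dealt with by the next lemma. Let $B_H(p)$ be the largest divisor of $p^k-1$ composed of primes $q\le H$.

\begin{lemma}
\label{lem:small}
For fixed $H$, the upper density of the primes with $B_H(p)>h$ tends to $0$ as $h\to\infty$.
\end{lemma}

\begin{proof}
If $B_H(p)>\prod_{q\le H}q^j$, then $p^k\equiv1\pmod{q^j}$ for some $q\le H$. This congruence has at most $2k$ solutions modulo $q^j$. So the upper density of such $p$ is at most $\sum_{q\le H}2k/\phi(q^j)$, which tends to $0$ as $j\to\infty$.
\end{proof}

\section{The global argument in several variables}

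For $y\in(K^*)^d$ and $v\in\Z^d$ we write $y^v=y_1^{v_1}\cdots y_d^{v_d}$. Nothing in this section depends on GRH.

\begin{proposition}
\label{prop:det}
Let $\Gamma\subset(K^*)^d$ be a free abelian group of finite rank $r\ge1$. Suppose that $y^v\neq1$ whenever $1\ne y\in\Gamma$ and $0\neq v\in\Z^d$. For $M\ge1$, let $\mathcal P(M)$ be the set of primes $\fP$ of $K$ at which all coordinates of all elements of $\Gamma$ are units, and modulo which $\Gamma$ has at most $M$ elements. Then
$$\sum_{\fP\in\mathcal P(M)}\log\Nm\fP\ll_{K,\Gamma} M^{1/d+1/r}.$$
\end{proposition}

The case $d=1$ is the bound of Matthews \cite{matthews}. The tools of the proof are familiar. The determinant is an interpolation determinant as in Laurent \cite{laurent}, and the zero estimate is a simple case of Masser's \cite{masser}. Collecting divisibility from many primes is the idea of Gallagher's larger sieve \cite{gallagher} and of its two-dimensional form due to Helfgott and Venkatesh \cite{hv}, which builds on Bombieri and Pila \cite{bp}.

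\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Gamma$, and put
$$D=\lceil d(2M)^{1/d}\rceil,\qquad U=\lceil D^{d/r}\rceil,\qquad N=\binom{D+d}{d}\ge (D/d)^d\ge 2M.$$
For $0\le j\le d$ let $\Sigma_j=\{\gamma_1^{u_1}\cdots\gamma_r^{u_r}:0\le u_i\le jU\}$. Then $|\Sigma_1|>D^d$. We regard $K$ as a subfield of $\C$.

We claim that no non-zero polynomial $P$ in $d$ variables of total degree at most $D$ vanishes on $\Sigma_d$. Suppose that $P$ does, and let
$$Z_j=\{y\in(\C^*)^d:P(\gamma y)=0\text{ for all }\gamma\in\Sigma_j\}.$$
Then $Z_0\supset\dots\supset Z_d\ni1$ and $\dim Z_0\le d-1$. Hence $\dim Z_j=\dim Z_{j+1}$ for some $j<d$. Let $V$ be an irreducible component of $Z_{j+1}$ of this dimension. For $\gamma\in\Sigma_1$ we have $\gamma V\subset Z_j$, so $\gamma V$ is a component of $Z_j$ of maximal dimension. As $Z_j$ is defined by equations of degree at most $D$, B\'ezout's theorem shows that it has at most $D^d$ such components. Two of the $\gamma V$ therefore coincide, and the stabilizer of $V$ contains some $1\neq y\in\Gamma$. But this stabilizer is a proper algebraic subgroup of $(\C^*)^d$, so it lies in the kernel of a non-trivial character. This contradicts the hypothesis on $\Gamma$, and proves the claim.

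By the claim, there are $y^{(1)},\dots,y^{(N)}\in\Sigma_d$ with
$$\Delta=\det\big((y^{(i)})^v\big)_{i,v}\neq0,$$
where $v$ runs over the $N$ exponents of the monomials of degree at most $D$. Each entry is a product of at most $J=rdUD$ coordinates of the $\gamma_i$. Let $b \in \Z_{>0}$ be a common denominator of these coordinates. Then $b^{NJ}\Delta$ is a non-zero algebraic integer, and its conjugates are at most $N!\,C^{NJ}$ in absolute value, with $C$ depending only on the $\gamma_i$.

Let $\fP\in\mathcal P(M)$. The rows of the matrix are $\fP$-integral, and they fall into at most $M$ classes modulo $\fP$. Choose one row in each class and subtract it from the others in that class. This produces at least $N-M\ge N/2$ rows divisible by $\fP$. So the valuation of $b^{NJ}\Delta$ at $\fP$ is at least $N/2$. Taking the norm, we get
$$\frac N2\sum_{\fP\in\mathcal P(M)}\log\Nm\fP\le[K:\Q]\,(N\log N+NJ\log C).$$
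The result follows, since $\log N\ll J\ll M^{1/d+1/r}$.
\end{proof}

\begin{lemma}
\label{lem:global}
Let $f$ be $k$-generic, $e\mid k$, $d=\phi(e)$, $1\le s\le 2d-1$ and $1\le Q\le x^d$. The number of primes $p\le x$ for which some divisor $t\ge Q$ of $\Phi_e(p)$ divides the indices of $s$ distinct $k$-factors is
$$O\big((x^d/Q)^{(s+1)/(ds)}\big).$$
\end{lemma}

\begin{proof}
For each such $p$ choose $\fP\mid p$. At the cost of a bounded factor we may fix its Frobenius element $\sigma$, as well as one root from each of the $s$ cycles concerned. Call these roots $\alpha_1,\dots,\alpha_s$. We let $\Z[\sigma]$ act on $K^*$ exponentially, and put
$$\Psi(X)=(X^k-1)/\Phi_e(X),\qquad \beta_i=\alpha_i^{\Psi(\sigma)}.$$
As $\sigma^k$ fixes $\alpha_i$, we have $\beta_i^{\Phi_e(\sigma)}=1$. So the $\beta_i$ generate a module $B$ over the domain $\mathcal O=\Z[X]/(\Phi_e)$.

They are a basis of $B$. For $e=1$ we have $s=1$, and this follows from Lemma \ref{lem:indep}. For $e>1$, suppose that $\prod\beta_i^{u_i(\sigma)}=1$ with $\deg u_i<d$. This is a relation between the roots of $f$, whose exponents along the $i$th cycle are the $k$ coefficients of $u_i\Psi$. They have sum zero on each cycle, because $\Psi(1)=0$, and hence on each $G$-orbit. By (G1) they are constant on each $G$-orbit. So they vanish, and all $u_i=0$.

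The group
$$\Gamma=\{(y,\sigma y,\dots,\sigma^{d-1}y):y\in B\}$$
is thus free abelian of rank $ds$. The character given by $0\neq v\in\Z^d$ maps the point belonging to $y$ to $y^{v(\sigma)}$, where $v(X)=\sum v_jX^{j-1}$ is non-zero in $\mathcal O$. Since $B$ is a free $\mathcal O$-module, this is $1$ only for $y=1$. So Proposition \ref{prop:det} applies to $\Gamma$.

We have $\sigma y\equiv y^p\pmod\fP$ for $y\in B$, so a point of $\Gamma$ is determined modulo $\fP$ by its first coordinate. Moreover $\beta_i\equiv\alpha_i^{\Psi(p)}$, whence
$$\beta_i^{\Phi_e(p)/t}\equiv\alpha_i^{(p^k-1)/t}\equiv1\pmod\fP.$$
Therefore $\Gamma$ has at most $\Phi_e(p)/t\le(2x)^d/Q$ elements modulo $\fP$. The lemma follows, as $1/d+1/(ds)=(s+1)/(ds)$.
\end{proof}

\section{The general case -- Proof of Theorems \ref{thm:main} and \ref{thm:every}}

In this section $f$ is $k$-generic. We first express $q\mid\ind(g)$ through a splitting condition.

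\begin{lemma}
\label{lem:split}
For each large prime $q$ there is a family of $O(1)$ Galois extensions $E/F$, with $F\subset K$ and $\Gal(E/F)\cong\Aff(\F_q)$, which has the following properties.
\begin{itemize}
\item[(a)] If $q$ divides the index of a $k$-factor modulo $p$, then for some member of the family a prime of $F$ of norm $p$ splits completely in $E$.
\item[(b)] The field $E$ is unramified outside $q$ and a finite set $\mathcal P_f$ of primes depending only on $f$, and $\log d_E\ll q^2\log q$.
\item[(c)] Let $\fp$ be a prime of $F$ not above $\mathcal P_f\cup\{q\}$. If the $j$th power of its Frobenius element is a translation, then $(\Nm\fp^j)^k\equiv1\pmod q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be as in (a), and let $\fP\mid p$ have Frobenius element $\sigma$, of order $t$. There is a root $\alpha$ in a $k$-cycle of $\sigma$ which is a $q$th power modulo $\fP$. Note that $k\mid t$. Let $a$ be the least positive residue of $p$ modulo $q$, so that $a^k\equiv1\pmod q$. For a given $q$ there are $O(1)$ triples $(\sigma,\alpha,a)$. We construct one extension for each triple that occurs.

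Let $F$ be the fixed field of $\sigma$. The prime $\fp=\fP\cap F$ has norm $p$. Put
$$\eta=\prod_{j=0}^{k-1}(\sigma^j\alpha)^{a^{k-1-j}},\qquad L=K(\zeta_q,\eta^{1/q}).$$
Then $\eta^a/\sigma(\eta)=\alpha^{a^k-1}$, which is a $q$th power in $K$. Hence $L/F$ is Galois. By Lemma \ref{lem:indep}, $\eta$ is not a $q$th power in $K$. We may assume that $q>|G|$ and that $q$ is unramified in $K$. Then $[K(\zeta_q):K]=q-1$ and $\Gal(L/K)\cong\Aff(\F_q)$. The group $\mathcal T=\Gal(L/K(\zeta_q))$ has order $q$, and $\Gal(L/F)/\mathcal T$ is abelian. The field $L$ is unramified outside $q$ and the set $\mathcal P_f$ of primes discarded in Section \ref{sec:notation}.

Let $\tau\in\Gal(L/F)$ be the Frobenius element of a prime above $\fP$. It restricts to $\sigma$ on $K$, and $\tau(\zeta_q)=\zeta_q^a$. We have $\Nm\fP=p^t\equiv1\pmod q$, and $\eta$ is a $q$th power modulo $\fP$. So $\fP$ splits completely in $L$, which means that $\tau^t=1$.

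Next, $\tau$ commutes with $\mathcal T$. To see this, let $y=\eta^{1/q}$, and let $\nu\in\mathcal T$ act by $\nu(y)=\xi y$ with $\xi\in\mu_q$. We have $\tau(y)=by^a$ with $b\in K(\zeta_q)$, and so
$$\nu\tau(y)=\xi^a\tau(y)=\tau\nu(y).$$
The two products also agree on $K(\zeta_q)$.

Consequently $(\tau\nu)^t=\nu^t\neq1$ for $1\ne\nu\in\mathcal T$. Thus $\tau$ is the only element of the coset $\tau\mathcal T$ whose $t$th power is $1$. This coset is determined by $\sigma$ and $a$, and it is stable under conjugation. It follows that $\tau$ depends only on the triple, and that $\tau$ is central. Hence
$$\Gal(L/F)=\langle\tau\rangle\times\Gal(L/K).$$
Let $E$ be the fixed field of $\tau$. Then $\Gal(E/F)\cong\Aff(\F_q)$, and $\fp$ splits completely in $E$. This proves (a), and (b) follows from \eqref{eq:disc}.

For (c), the $k$th power of the cyclotomic character $\Gal(L/F)\to\F_q^*$ is trivial on $\tau$. It is therefore a character of $\Gal(E/F)$, and it is trivial on the translations, which form a group of order $q$.
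\end{proof}

\begin{proposition}
\label{prop:main}
Assume GRH, let $H$ be fixed and sufficiently large, and put $z=\sqrt x(\log x)^{2k}$. All but $O(\pi(x)/H)+o(\pi(x))$ primes $p\le x$ have the following properties. The implied constant is independent of $H$.
\begin{itemize}
\item[(a)] No prime $q\in(H,z]$ divides the index of a $k$-factor.
\item[(b)] If $e\mid k$, $q>z$ and $q\mid\Phi_e(p)$, then $q$ divides the indices of at most $2\phi(e)-2$ of the $k$-factors.
\item[(c)] At most $R(k)$ of the $k$-factors have an index with a prime divisor greater than $H$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:split} and \eqref{eq:cheb}, a given $q\in(H,x]$ divides an index for
$$O\big(\pi(x)/q^2+\sqrt x\log x\big)$$
primes $p\le x$. The sum over $H<q\le\sqrt x/(\log x)^3$ is $O(\pi(x)/H+x/(\log x)^2)$. For the other $q\le z$ we use only $p^k\equiv1\pmod q$, which confines $p$ to at most $k$ residue classes. By the Brun--Titchmarsh inequality and Mertens' theorem, these $q$ contribute
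$$\ll\pi(x)\sum_{\sqrt x/(\log x)^3<q\le z}\frac1q\ll\pi(x)\frac{\log\log x}{\log x}.$$
This proves (a).

For (b) we apply Lemma \ref{lem:global} with $d=\phi(e)$, $s=2d-1$ and $Q=z$. The number of exceptions is
$$\ll\left(\frac{x^{d-1/2}}{(\log x)^{2k}}\right)^{2/(2d-1)}\le\frac{x}{(\log x)^2}.$$

Finally, any prime dividing an index divides $\Phi_e(p)$ for some $e\mid k$. For large $x$ we have $\Phi_e(p)<z^{2\phi(e)}$, so $\Phi_e(p)$ has at most $2\phi(e)-1$ prime divisors above $z$. Thus (c) follows from (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An index with no prime divisor above $H$ divides $B_H(p)$. By Proposition \ref{prop:main}(c) and Lemma \ref{lem:small}, we get $\lim_{h\to\infty}\delta(h)\ge1-O(1/H)$. Now let $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Take $H>k$ large and $\theta>0$ small. For $e\mid k$, let $I_e$ be the part of $\ind(g)$ composed of the primes $q>H$ modulo which $p$ has order $e$. As $X^k-1$ is separable modulo such a $q$, we have $I_e\mid\Phi_e(p)$. Also $\ind(g)\le B_H(p)\prod_{e\mid k}I_e$.

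Outside the exceptional set of Proposition \ref{prop:main} we have $I_e=1$ for $e\le2$. For $e>2$, Lemma \ref{lem:global} with $s=1$ gives $I_e<x^{\phi(e)/2+\theta}$ for every $g$, apart from $o(\pi(x))$ primes $p\le x$. Discarding $o(\pi(x))$ further primes, we have $B_H(p)\le x^\theta$ and $p>x/\log x$. Then
$$\ind(g)\le x^{(k-\gcd(k,2))/2+(k+1)\theta}.$$
Since $(k+\gcd(k,2))/2=\lfloor k/2\rfloor+1$, this gives the required bound if $(k+1)\theta<\epsilon$ and $x$ is large. The exceptions have upper density $O(1/H)$ for every large $H$, hence density $0$.
\end{proof}

\section{The case of large $\deg(\alpha)$ -- Proof of Theorems \ref{thm:single} and \ref{thm:normal}}

\begin{proof}[Proof of Theorem \ref{thm:single}]
By the Chebotarev density theorem, the quotient in the statement is the density in $S$ of the primes with more than $R(k)$ $k$-factors. The inequality therefore follows from Theorem \ref{thm:main}.

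In case (a), take a product of $R(k)+1$ disjoint $k$-cycles. If it is odd, multiply it by a transposition of two of the remaining points.

In case (b), $k$ divides $|G|$ because $S$ is infinite. Choose $\sigma \in G$ of order $k$ with $c_k(\sigma)$ maximal, and let $Y$ be the set of the $kc_k(\sigma)$ points which it moves. As $G$ is transitive, the mean of $|Y\cap\rho Y|$ over $\rho\in G$ is $|Y|^2/n$. If this were less than $1$, some conjugate of $\sigma$ would have support disjoint from $Y$. Its product with $\sigma$ would have order $k$ and twice as many $k$-cycles, contrary to the choice of $\sigma$. So $c_k(\sigma)\ge\sqrt n/k>R(k)$.

In case (c), $G$ acts regularly on the roots, so $c_k(\sigma)$ is either $0$ or $n/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The order of $\alpha$ modulo $p$ is $(p^k-1)/I$, where $I$ is the greatest common divisor of the indices of the $n/k$ factors of $f$ modulo $p$. For $e\mid k$ we have $n/k>2\phi(e)-2$. So parts (a) and (b) of Proposition \ref{prop:main} give $I\mid B_H(p)$ outside a set of upper density $O(1/H)$. We conclude by Lemma \ref{lem:small}.
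\end{proof}

\section{Primitive roots -- Proof of Theorem \ref{thm:primitive}}

Let $\alpha$ be as in the theorem. It is $k$-generic by Section \ref{sec:notation}, since $n>k$ and $n\ge8$. What remains is to keep the small primes out of the indices. Let $m$ be squarefree, and put
$$K_m=K(\zeta_m),\qquad L_m=K_m(\alpha_1^{1/m},\dots,\alpha_n^{1/m}).$$
By Kummer theory $\Gal(L_m/K_m)=\prod_{\ell\mid m}W_\ell$, where $W_\ell\subset\mu_\ell^n$, and $w\in W_\ell$ multiplies the $\ell$th roots of $\alpha_i$ by $w_i$.

\begin{lemma}
\label{lem:kummer}
The group $W_\ell$ contains every $w\in\mu_\ell^n$ with $w_1\cdots w_n=1$.
\end{lemma}

\begin{proof}
Let $L=K_m(\alpha_1^{1/\ell},\dots,\alpha_n^{1/\ell})$ and $\mathcal G=\Gal(L/\Q)$, so that $W_\ell=\Gal(L/K_m)$. Let $\mathcal G_0$ be the normal subgroup of the elements which fix $\zeta_m$ and induce an even permutation of the $\alpha_i$. The abelian field $K\cap\Q(\zeta_m)$ is fixed by $A_n$, so $\mathcal G_0/W_\ell\cong A_n$. This quotient acts on $W_\ell$ by permuting the coordinates.

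Suppose that $W_\ell$ contains a non-constant vector $w$. Dividing $w$ by its image under a suitable $3$-cycle, we get $w'\neq1$ in $W_\ell$ supported on three coordinates. Let $w'_i\ne1$, and take distinct $j,j',j''$ outside these three. The quotient of $w'$ by its image under $(i\,j)(j'\,j'')$ has exactly two non-trivial coordinates, which are inverse to each other. Since $A_n$ is doubly transitive, the lemma follows in this case.

Suppose now that all vectors in $W_\ell$ are constant; we shall reach a contradiction. The group $W_\ell$ is central in $\mathcal G_0$. So the commutator subgroup $A$ of $\mathcal G_0$ is a perfect central extension of $A_n$, and it is normal in $\mathcal G$. By Schur \cite{schur}, for $n\ge8$ such an extension is either $A_n$ or its double cover, and in the double cover every lift of a product of two disjoint transpositions has order $4$. In the second case $\ell=2$, and the square of a lift of $(2\,3)(4\,5)$ is $(-1,\dots,-1)$. This is impossible, because the lift sends $\sqrt{\alpha_1}$ to $\pm\sqrt{\alpha_1}$, so that its square fixes $\sqrt{\alpha_1}$. Hence $A\cong A_n$.

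The stabilizer of $\alpha_1$ in $A$ acts on the $\ell$th roots of $\alpha_1$ through a homomorphism $A_{n-1}\to\mu_\ell$, which must be trivial. So the $A$-orbit of one such root has the form $\{y_1,\dots,y_n\}$ with $y_i^\ell=\alpha_i$. The other orbits of $A$ on the $\ell$th roots of the $\alpha_i$ are its multiples by elements of $\mu_\ell$. As $A$ is normal, $\mathcal G$ permutes these orbits. Thus for each $\rho\in\mathcal G$ there is $\xi_\rho\in\mu_\ell$ with
$$\rho(y_i)=\xi_\rho\, y_{\rho(i)}\qquad(1\le i\le n).$$
The map $\rho\mapsto\xi_\rho$ is a cocycle, so by Hilbert's Theorem 90 we have $\xi_\rho=\rho(u)/u$ for some $u\in L^*$. Then $u^\ell\in\Q$, and $y_1/u$ is fixed by every $\rho$ which fixes $\alpha_1$. The equation $\alpha=u^\ell(y_1/u)^\ell$ contradicts the hypothesis on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
Put $r=R(k)+1$. As in Theorem \ref{thm:single}(a), fix $\sigma\in A_n$ and $r$ of its $k$-cycles. Number the roots so that $\alpha_1,\dots,\alpha_r$ represent these cycles. Since $n>kr$, some root lies in none of them. Let $m$ be the product of the primes up to $H$.

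Choose $\tau$ uniformly among the elements of $\Gal(L_m/\Q)$ which restrict to $\sigma$, and write $\tau(\zeta_m)=\zeta_m^a$. For $i\le r$ and $\ell\mid\gcd(m,a^k-1)$ put
$$\xi_{i,\ell}=\tau^k(\alpha_i^{1/\ell})/\alpha_i^{1/\ell}\in\mu_\ell.$$
Call $\tau$ \emph{good} if all $\xi_{i,\ell}\neq1$. If $\tau$ is the Frobenius element of a prime above $p\nmid m$, then $a\equiv p\pmod m$, and $\xi_{i,\ell}$ reduces to $\alpha_i^{(p^k-1)/\ell}$. So if $\tau$ is good, there are $r$ $k$-factors modulo $p$ whose indices are coprime to $m$.

We bound the probability that $\tau$ is good. Replacing $\tau$ by $\tau w$ with $w\in W_\ell$ multiplies $\xi_{i,\ell}$ by $\prod_{j<k}w_{\sigma^j(i)}^{a^{k-j}}$, and leaves $\xi_{i,\ell'}$ unchanged for $\ell'\ne\ell$. By Lemma \ref{lem:kummer}, the coordinates of $w$ on the $r$ cycles can be prescribed freely. Hence, once the restriction of $\tau$ to $K_m$ is given, the $\xi_{i,\ell}$ are independent and uniformly distributed. The conditional probability that $\tau$ is good is therefore
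$$\prod_{\ell\mid\gcd(m,a^k-1)}\Big(1-\frac1\ell\Big)^r\ \ge\ \exp\Big(-2r\sum_{\ell\mid\gcd(m,a^k-1)}\frac1\ell\Big).$$
The residue $a$ is uniformly distributed on a coset of a subgroup of index at most $2$ in $(\Z/m\Z)^*$. So a given $\ell \mid m$ divides $a^k-1$ with probability at most $2k/(\ell-1)$. Since $\sum_\ell1/(\ell(\ell-1))\le1$, Jensen's inequality shows that $\tau$ is good with probability at least $\exp(-4rk)$.

By the Chebotarev density theorem, the primes with $r$ $k$-factors of index coprime to $m$ have lower density at least $\exp(-4rk)/|G|$. This bound does not depend on $H$. Outside a set of upper density $O(1/H)$, Proposition \ref{prop:main}(c) shows that one of these $r$ indices has no prime divisor above $H$ either, and so equals $1$. It remains to take $H$ large enough.
\end{proof}

\begin{remark}
The theorem applies to a root $\alpha$ of $X^n-X-1$. By Osada \cite{osada}, the Galois group is $S_n$ and each non-trivial inertia group is generated by a transposition. So every rational prime lies below an unramified prime of $\Q(\alpha)$. As $\alpha$ is a unit, an equation $\alpha=c\beta^\ell$ would force $|c|$ to be an $\ell$th power, and we could take $c=\pm1$. The unit $\beta$ generates $\Q(\alpha)$, and it is not reciprocal, because $S_n$ is primitive. Its Mahler measure is thus at least $1.3247$ by Smyth \cite{smyth}, and that of $\alpha$ is at least $1.3247^2>\sqrt3$. But the Mahler measure of $X^n-X-1$ is at most $\sqrt3$ by Landau's inequality. Since $n_0(3)=23$, this gives the example in the introduction.
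\end{remark}

\section{The case $k\in\{3,4,6\}$ -- Proof of Theorem \ref{thm:pc}}

We use the following special case of \cite[Proposition 10.1]{jarviniemi}, whose proof is credited there to a sketch of Merikoski. If $e\in\{3,4,6\}$, then the primes $p$ for which $\Phi_e(p)$ has a prime divisor in $[p^{1-\theta},p^{1+\theta}]$ have upper density $O(\theta)$ as $\theta\to0$.

The passage from pair correlation to primes in the next lemma follows Heath-Brown \cite{hb-gaps} and \cite{mmw}.

\begin{lemma}
\label{lem:pc}
Assume GRH and Hypothesis PC. Let $f$ be $k$-generic, and fix small $\theta,\epsilon>0$. For large $x$ and $\sqrt x\le q\le x^{1-\theta}$, the number of primes $p\in(x/2,x]$ for which $q$ divides the index of a $k$-factor is $O_{\epsilon}(x^{1/2+2\epsilon}q^{-1/2})$.
\end{lemma}

\begin{proof}
Let $E/F$ be one of the extensions of Lemma \ref{lem:split}. Fix a smooth $w\ge0$ which is supported in $[1/4,2]$ and equals $1$ on $[1/2,1]$. For a class function $\lambda$ on $\Gal(E/F)$ put
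$$\psi(\lambda)=\sum_{\fp}\sum_{j\ge1}\lambda(\mathrm{Frob}_\fp^{\,j})\,w(\Nm\fp^j/x)\log\Nm\fp,$$
where the $O(1)$ primes above $\mathcal P_f\cup\{q\}$ are omitted. It suffices to bound $\psi(1_{\{1\}})$.

Let $\mathcal T$ be the group of translations. The character $\chi$ equals $q-1$ at the identity, $-1$ on the rest of $\mathcal T$, and $0$ elsewhere. Hence
$$q\,\psi(1_{\{1\}})=\psi(\chi)+\psi(1_{\mathcal T}).$$
By Lemma \ref{lem:split}(c), the norms occurring in $\psi(1_{\mathcal T})$ lie in at most $k$ classes modulo $q$. So $\psi(1_{\mathcal T})\ll(x/q)\log x$.

The conductor-discriminant formula and Lemma \ref{lem:split}(b) give $\mathcal L\ll q\log q$, so that $\mathcal L\le x$. Let $\widetilde w$ be the Mellin transform of $w$. The explicit formula, obtained by moving the contour to $\Re s=-1/2$ (see \cite[Chapter 5]{ik}), reads
$$\psi(\chi)=-\sqrt x\sum_\gamma\widetilde w(\tfrac12+i\gamma)\,x^{i\gamma}+O(q\log x).$$
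The error term covers the omitted primes, the trivial zero at $s=0$ and the shifted integral. There are $O(\mathcal L\log(2+|u|))$ zeros with $|\gamma-u|\le1$, and $\widetilde w$ decays rapidly. So the zeros with $|\gamma|>T:=x^\epsilon$ contribute $O_\epsilon(1)$. For the others, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\sum_{|\gamma|\le T}\widetilde w(\tfrac12+i\gamma)x^{i\gamma}\Big|^2
&=\Big|\int_{\mathbb R} w(\mathrm e^u)\mathrm e^{u/2}\sum_{|\gamma|\le T}(x\mathrm e^u)^{i\gamma}\,du\Big|^2\\
&\ll\int_{\mathbb R}\Big|\sum_{|\gamma|\le T}(x\mathrm e^u)^{i\gamma}\Big|^2\mathrm e^{-2|u|}\,du=\mathcal F_\chi(x,T).
\end{align*}
By Hypothesis PC this is $O_\epsilon(x^{2\epsilon}q\log q)$. Altogether $q\,\psi(1_{\{1\}})\ll_\epsilon x^{1/2+2\epsilon}q^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
We count the primes $p\in(x/2,x]$ for which some index has a prime divisor $q>H$. Apart from the exceptions in Proposition \ref{prop:main}, we have $q>\sqrt x$ and $q\mid\Phi_e(p)$ for some $e\mid k$ with $e>2$. Then $\phi(e)=2$. Fix a small $\theta>0$.

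The primes $q\le x^{1-\theta}$ contribute $O_\theta(x^{1-\theta/4})$, by Lemma \ref{lem:pc} with $\epsilon=\theta/8$. Those with $x^{1-\theta}<q<x^{1+\theta}$ contribute $O(\theta\pi(x))$ for large $x$, by the result quoted above. Those with $q\ge x^{1+\theta}$ contribute $O(x^{1-\theta})$, by Lemma \ref{lem:global} with $d=2$ and $s=1$.

Sum over dyadic intervals and let $\theta\to0$. We find that every index divides $B_H(p)$, outside a set of primes of upper density $O(1/H)$. The theorem now follows from Lemma \ref{lem:small} on letting $H \to \infty$.
\end{proof}

\end{document}
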